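\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\data}{\mathsf{data}}
\newcommand{\eff}{\mathsf{eff}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\turn}{\mathsf{turn}}
\newcommand{\reset}{\mathsf{reset}}
\newcommand{\ready}{\mathsf{ready}}
\newcommand{\synch}{\mathsf{synch}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\dd}{\mathbf d}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{The Data Efficiency of Synchronizing Words\\ for Deterministic Register Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
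A data word synchronizes a register automaton if it leads all configurations to the same one. Quaas and Shirmohammadi proved that $2k+1$ distinct data suffice for every synchronizing deterministic automaton with $k$ registers ($k$-DRA), and gave examples that need $k+1$.

We show that the worst case is exactly $2k+1$, for every $k$, but that attaining it takes exponentially many locations. For $k$-DRAs with $n$ locations we lower the bound to $5k/4+O(\sqrt{k\log(kn)})$. If some word with a single datum overwrites all registers, the bound is $k+O(\sqrt{k\log n})$, and the order of the second term is optimal. Finally, the length-bounded synchronization problem, known to be NEXPTIME-complete for nondeterministic automata, is NEXPTIME-complete already for DRAs with a single letter.
\end{abstract}

\section{Introduction}

A synchronizing word brings a deterministic finite automaton into a known state, wherever the automaton started. These words are the subject of the \v{C}ern\'y conjecture and of many related problems~\cite{Vol,Szy}. They have also been studied for infinite-state systems, such as weighted and timed automata~\cite{DJLMS}.

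\emph{Register automata}~\cite{KF} read words whose positions carry data from an infinite domain. They can store finitely many data and compare them with the input. Their synchronization was studied by Babari, Quaas and Shirmohammadi~\cite{BQS} and, in full, by Quaas and Shirmohammadi~\cite{QS}. The central quantity there is \emph{data efficiency}, the number of distinct data in a synchronizing word.

For deterministic automata with $k$ registers ($k$-DRAs), it is shown in~\cite{QS} that $2k+1$ data suffice, and this bound underlies the PSPACE algorithm for the synchronization problem. The examples in~\cite{QS} need $k+1$ data. The same paper proves that length-bounded synchronization is NEXPTIME-complete for nondeterministic automata. We know of no later improvement of these results.

\emph{Contribution.}
We first close the gap between $k+1$ and $2k+1$. For every $k\ge1$ we construct a single-letter $k$-DRA with $2^{O(k)}$ locations that needs exactly $2k+1$ data (Theorem~\ref{thm:exact}).

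We then improve the upper bound for all automata with subexponentially many locations. A $k$-DRA with $n$ locations needs at most
\[
\tfrac54k+O\bigl(\sqrt{k\log(kn)}\bigr)
\]
data (Theorem~\ref{thm:upper}). Hence the least number of locations with which $2k+1$ can be attained is $2^{\Theta(k)}$.

Call a DRA \emph{clearable} if some word with a single datum leaves that datum in all registers, from every configuration. This holds, for instance, if the transitions on some letter all update every register. For clearable automata we determine the worst-case data efficiency to be
\[
k+\Theta\bigl(\min\{k,\sqrt{k\log n}\}\bigr)
\]
for all large $k$ and all $n\ge k^3$ (Theorems~\ref{thm:small} and~\ref{thm:upper}). For arbitrary automata with $2^{o(k)}$ locations we do not determine the coefficient of $k$. It lies between $1$ and $5/4$.

Lastly, we remove nondeterminism from the NEXPTIME lower bound: length-bounded synchronization is NEXPTIME-complete for single-letter DRAs (Theorem~\ref{thm:nexp}).

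\section{Preliminaries}

{\bf Data words and register automata.}
We use the model of~\cite{QS}. Fix an infinite domain $D$. A \emph{data word} over a finite alphabet $\Sigma$ is a word $w\in(\Sigma\times D)^*$. We write $\data(w)$ for its set of data, and say that $w$ is \emph{over} $X\subseteq D$ if $\data(w)\subseteq X$. When $\Sigma$ has one letter we omit that letter.

A \emph{$k$-DRA} $\R$ has a finite set $L$ of locations and $k\ge1$ registers. Each transition carries a letter, a guard and a set of registers to update. The guard is a Boolean combination of tests ``the input datum equals the content of register $r$''. An update stores the input datum. The set of \emph{configurations} is $Q=L\times D^k$, and exactly one transition is enabled for each configuration and input.

We write $q\cdot w$ for the configuration reached from $q$ on $w$, and $\data(q)$ for the set of data stored in $q$. If $\theta$ is an injection from $\data(q)\cup\data(w)$ into $D$, then
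\begin{equation}\label{eq:equiv}
\theta(q\cdot w)=\theta(q)\cdot\theta(w).
\end{equation}

\medskip
{\bf Synchronizing data words.}
A word $w$ is \emph{synchronizing} if $|Q\cdot w|=1$. If such a word exists, we call $\R$ synchronizing and write $\eff(\R)$ for the least possible $|\data(w)|$. The automaton is \emph{clearable} if $Q\cdot u\subseteq L\times\{x\}^k$ for some datum $x$ and some word $u$ over $\{x\}$.

We use two facts about a synchronizing $k$-DRA, proved in~\cite[Lemmas~1 and~2]{QS}.
\begin{enumerate}
\item[(F1)] For every set $Y$ of $k$ data there is a word $u$ over $Y$ with $Q\cdot u\subseteq L\times Y^k$.
\item[(F2)] $\eff(\R)\le 2k+1$.
\end{enumerate}
The \emph{length-bounded synchronization problem} asks, given $\R$ and a number $N$ in binary, whether $\R$ has a synchronizing word of length at most $N$.

\section{Synchronizing data words for DRAs: lower bounds}

In this section we build automata that work in rounds. A round with few distinct data permutes a set of runs, so two of these runs can merge only in a round with many distinct data.

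A \emph{reader} of length $\lambda$ is a part of a single-letter $k$-DRA that consumes exactly $\lambda$ data from its entry location. Its locations record how many data have been consumed. Its last transition determines an output, which must depend only on these data and not on the initial register contents.

\begin{lemma}\label{lem:rounds}
Let $m\ge2$, let $V$ be a finite set, and let $f_\dd:V\to V$ be a map for each $\dd\in D^\lambda$. Suppose that
\begin{enumerate}
\item $f_\dd$ is a permutation whenever $\dd$ has fewer than $m$ distinct entries;
\item some $f_\dd$ is not injective;
\item for each $v\in V$, a reader with $k$ registers and at most $N$ locations outputs $f_\dd(v)$ on input $\dd$.
\end{enumerate}
Then there is a synchronizing, clearable, single-letter $k$-DRA $\R$ with at most $(N+2)|V|$ locations and $\eff(\R)\ge m$.
\end{lemma}

\begin{proof}
By~\eqref{eq:equiv}, all constant tuples $\dd$ give the same permutation $\pi=f_\dd$. Let $\alpha_0,\alpha_1$ generate the symmetric group on $V$. The automaton consists of the readers and of locations $\wait_v,\turn_v$ for $v\in V$.
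\begin{itemize}
\item In $\wait_v$ it stays if the input equals the first register, and otherwise moves to $\turn_v$.
\item In $\turn_v$ it enters the reader for $\pi^{-1}\alpha_c(v)$, where $c=1$ if the input equals the first register and $c=0$ otherwise.
\item The last transition of a reader leads to $\wait_{v'}$, where $v'$ is its output.
\end{itemize}
All three kinds of transition update every register.

After $\lambda+3$ copies of a datum $x$, every run is in a $\wait$ location with $x$ in all registers. So $\R$ is clearable.

Runs that start in $\wait$ locations with a common valuation leave these locations together, compute the same $c$, read the same $\dd$, and return together with a common valuation. Such a \emph{round} acts on $V$ as $f_\dd\pi^{-1}\alpha_c$, and every choice of $c$ and $\dd$ can be realized. Rounds with constant $\dd$ generate all permutations of $V$, and some round is not injective. So any two elements of $V$ can be merged, and repeating this synchronizes $\R$.

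Suppose that a synchronizing word has fewer than $m$ data. Consider its runs from all $\wait_v$ with a common valuation, and append copies of its last datum to complete the current round. The word is still synchronizing, but each of its rounds permutes $V$. This is impossible, since $|V|\ge2$ by the second assumption.
\end{proof}

Our maps $f_\dd$ come from two decision trees that scan a sequence of bits and skip one bit after each zero they see. This rule is inspired by the cyclic interval partition of the nonempty subsets of a set due to Bir\'o, Howard, Keller, Trotter and Young~\cite{BHKTY}.

Let $p\ge2$ be even. A \emph{node} is a binary string $\sigma=\sigma_0\cdots\sigma_h$ with $0\le h\le p$ and no two consecutive zeros. It is a \emph{root} if $h=0$ and a \emph{leaf} if $h=p$. Given $b\in\{0,1\}^p$, call $\sigma$ \emph{active} if
\[
\sigma_i=b_i\vee\neg\sigma_{i-1}\qquad(1\le i\le h).
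\]
The active nodes form two paths, one from each root to a leaf. Define a map $\varphi_b$ on nodes as follows. It fixes every inactive node. It sends an active non-leaf to the next node on its path. It sends an active leaf $\sigma$ to the root $\sigma_0\oplus\sigma_p$.

\begin{lemma}\label{lem:trees}
If $b\ne0$, then $\varphi_b$ permutes the active nodes. If $b=0$, then it merges the two active leaves.
\end{lemma}

\begin{proof}
If $b_i=1$, both active leaves have $\sigma_i=1$, so they agree from position $i$ on. They have the same last bit and different first bits, so they go to different roots. If $b=0$, both active leaves alternate. As $p$ is even, both go to the root $0$.
\end{proof}

A node $\sigma$ \emph{watches} the positions $1\le i\le\min(h+1,p)$ with $\sigma_{i-1}=1$. A watched position $i\le h$ is \emph{positive} if $\sigma_i=1$ and \emph{negative} otherwise. The position $h+1$, if watched, is \emph{open}. The node is active exactly when $b$ is $1$ at its positive positions and $0$ at its negative ones. Hence $\varphi_b(\sigma)$ depends only on the watched bits. The definitions also give the following property.
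\begin{enumerate}
\item[($*$)] If $i$ is negative or open, then $i+1$ is not watched.
\end{enumerate}

\begin{theorem}\label{thm:exact}
For every $k\ge1$ there is a synchronizing, clearable, single-letter $k$-DRA $\R$ with $2^{O(k)}$ locations and $\eff(\R)=2k+1$.
\end{theorem}

\begin{proof}
Put $p=2k$ and $m=\lambda=2k+1$, and let $V$ be the set of nodes. For $\dd=(d_1,\dots,d_m)$, let $b_i=1$ if $d_i$ occurs again later in $\dd$, and $b_i=0$ otherwise. Put $f_\dd=\varphi_b$. Since $b=0$ exactly when the entries of $\dd$ are distinct, Lemma~\ref{lem:trees} gives the first two assumptions of Lemma~\ref{lem:rounds}. It remains to build a reader with $k$ registers for each node $\sigma$.

After $a\le 2k$ inputs, call a watched position $i\le a$ \emph{pending} if $d_i\notin\{d_{i+1},\dots,d_a\}$. Pending positions carry distinct data, and every other watched position $i\le a$ has $b_i=1$. Let $x$ be the number of positive pending positions and $y$ the number of other pending positions. By ($*$),
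\[
x+2y\le a+1 .
\]
There are $m-a$ inputs left. We distinguish three cases.
\begin{itemize}
\item While $x<m-a$, we have $2(x+y)\le a+1+x\le 2k+1$, so $x+y\le k$. The reader keeps the data of all pending positions. Comparing the next input with them determines the new pending positions. If this case lasts through $a=2k$, then the last input determines all remaining watched bits.
\item If $x>m-a$, then the data of the positive pending positions cannot all recur. So $\sigma$ is inactive. The reader skips the remaining inputs and outputs $\sigma$.
\item If $x=m-a$, then $x\le a$ gives $x\le k$. The reader keeps only the data of the positive pending positions. From now on it only checks whether the remaining inputs list these $x$ data in some order. If they do not, $\sigma$ is inactive. If they do, the positive pending positions have bit $1$, while all other pending positions and all positions after $a$ have bit $0$. Either way, $\varphi_b(\sigma)$ is determined.
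\end{itemize}
The case that applies after an input is decided by the guard of the transition reading it. So at most $k$ data are ever kept.

A location records $a$, the status of each register (free, positive, negative or open), and a constant number of flags. The flags give the current case, whether $\sigma$ has been found inactive, and whether the datum of the open position has recurred. Thus $N=O(k4^k)$, and $|V|<2^{2k+2}$. Lemma~\ref{lem:rounds} gives $\eff(\R)\ge2k+1$, and (F2) gives equality.
\end{proof}

To save locations, we let each bit describe a whole block of data, and let one run play the part of many nodes.

\begin{theorem}\label{thm:small}
For all sufficiently large $k$ and all $n\ge k^3$, there is a synchronizing, clearable, single-letter $k$-DRA $\R$ with at most $n$ locations and
\[
\eff(\R)\ge k+\Omega\bigl(\min\{k,\sqrt{k\log n}\}\bigr).
\]
\end{theorem}

\begin{proof}
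Let $c=\min\{\lfloor k/64\rfloor,\lfloor(\log_2n)/16\rfloor\}\ge1$. Let $p$ be the largest multiple of $4c$ with $p\le\sqrt{ck}/2$. Since $4c\le\sqrt{ck}/2$, we have $p\ge\sqrt{ck}/4$. Put $t=p/4$ and $m=k+t$. Fix disjoint \emph{blocks} $B_1,\dots,B_p\subseteq\{1,\dots,k-1\}$, each of size $\lfloor(k-1)/p\rfloor\ge k/(2p)$.

Call $\dd=(x_1,\dots,x_k,z,y_1,\dots,y_t,z')$ \emph{well formed} if
\begin{itemize}
\item the $x_l$ are distinct and $z=z'=x_k$;
\item the $y_j$ are distinct, and differ from each $x_l$ whose index lies in no block.
\end{itemize}
For well-formed $\dd$, let $b_i=1$ exactly when some $y_j$ equals some $x_l$ with $l\in B_i$. At most $t$ bits are $1$. If $b=0$, then $\dd$ has $m$ distinct entries.

Only nodes with at most $t$ positive positions can be active. By ($*$), such a node leaves at least $(p-t-1)/2\ge p/4$ positions unwatched. Split $\{1,\dots,p\}$ into groups of size $4c$. Some group contains $c$ unwatched positions; fix such a $c$-set $\beta(\sigma)$. Call $(\sigma_0,h,\beta(\sigma))$ the \emph{type} of $\sigma$, and let $V$ be the set of types. Then
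\[
|V|\le 2(p+1)\,\frac{p}{4c}\,2^{4c}=O(k16^c).
\]
Distinct active nodes have distinct types. For well-formed $\dd$, let $f_\dd$ send the type of each active node $\sigma$ to the type of $\varphi_b(\sigma)$, and fix all other types. For all other $\dd$, let $f_\dd$ be the identity. Lemma~\ref{lem:trees} gives the first two assumptions of Lemma~\ref{lem:rounds}.

The reader for a type $(\sigma_0,h,\beta)$ first stores each $x_l$ in register $l$. It then reuses the registers in the blocks $B_i$ with $i\in\beta$. There are at least $ck/(2p)\ge2p$ of them. It writes $z$ into $p$ of these, called \emph{flags}, and stores the $y_j$ in $t$ others. Whenever $y_j$ equals a register in a block $B_i$ with $i\notin\beta$, it also writes $y_j$ into flag $i$.

These registers suffice to check that $\dd$ is well formed. If it is, then for $i\notin\beta$ we have $b_i=1$ exactly when flag $i$ differs from $z'$. So the guard of the last transition can test all bits outside $\beta$. These bits determine which node of the given type is active, if any, and its image.

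The locations record only the number of inputs read and whether a violation was found, so $N=O(k)$. Lemma~\ref{lem:rounds} gives $O(k^216^c)=O(n^{2/3}n^{1/4})$ locations, which is at most $n$ for large $k$. It also gives $\eff(\R)\ge k+\sqrt{ck}/16$.
\end{proof}

\section{Synchronizing data words for DRAs: upper bounds}

The bound $2k+1$ comes from following two runs and keeping all their data apart. We instead use a linear identity with one term for each run, so that each term involves only $k$ data. The identity holds for words over a small set $X$, and we show that it extends to all data words.

Fix a finite set $X\subseteq D$. For $Z\subseteq D$ with $|Z|\le|X|$, let $F(Z)$ be the space of real functions on the injections $\theta:Z\to X$. For $Z\subseteq Z'$, we regard $g\in F(Z)$ as the element $\theta\mapsto g(\theta|_Z)$ of $F(Z')$.

A \emph{complex} is a finite, nonempty, downward-closed family $\cK$ of subsets of $D$, called faces. If all faces have at most $|X|$ elements, let $H(\cK)$ be the direct sum of the spaces $F(Z)$, $Z\in\cK$, modulo the identifications above. The complex $2^Z$ of all subsets of $Z$ has $H(2^Z)=F(Z)$. We write $1$ for the class of the constant function in $F(\emptyset)$.

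For $s\ge1$, the \emph{$s$-closure} of finite sets $S_1,\dots,S_r$ is the complex of all $Z$ such that every subset of $Z$ with at most $s$ elements lies in some $S_i$.

\begin{lemma}\label{lem:inj}
Let $r\ge2$, and let $\cL$ be the $s$-closure of sets $S_1,\dots,S_r$ of size at most $\kappa$. Suppose that $|X|\ge\kappa r^{1/s}+2s$. Then all faces of $\cL$ have at most $|X|$ elements. Moreover, if $\cK\subseteq\cL$ is also an $s$-closure, then the natural map $H(\cK)\to H(\cL)$ is injective.
\end{lemma}

The proof is in Appendix~\ref{app}. The lemma is in the spirit of Razborov's degree lower bound for the pigeonhole principle in the polynomial calculus~\cite{Raz}. Here the data are pigeons and the elements of $X$ are holes. There may be many more pigeons than holes, but calculations within $\cL$ derive no contradiction from this.

\begin{lemma}\label{lem:rank}
Let $\R$ be a synchronizing $k$-DRA, and suppose that $|Q\cdot u|\le r$ for some word $u$ over $X$. If
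\[
|X|\ge k+3+4\sqrt{(k+1)\ln r},
\]
then $\R$ has a synchronizing word over $X$.
\end{lemma}

\begin{proof}
Choose $u$ over $X$ so that $S=Q\cdot u$ is as small as possible. Decreasing $r$, we may assume $r=|S|$. Appending a word from (F1), we may also assume $S\subseteq L\times Y^k$ for a $k$-set $Y\subseteq X$. Suppose for a contradiction that $r\ge2$.

By (F2) we have $|X|\le2k$, and hence $\ln r\le k+1$. Put $s=\lceil\sqrt{(k+1)\ln r}\,\rceil$. Since $e^z\le1+2z$ for $0\le z\le1$,
\[
(k+1)r^{1/s}+2s\le k+3+4\sqrt{(k+1)\ln r}\le|X|.
\]
So Lemma~\ref{lem:inj} applies with $\kappa=k+1$.

We start from a standard property of images of minimum size. Let $\theta:Y\to X$ be an injection, extended to a permutation of $D$ that preserves $X$. Let $v$ be a word over $X$. The set $\theta(S)\cdot vu=Q\cdot\theta(u)vu$ is contained in $S$, and by minimality it has at least $r$ elements. Hence $vu$ maps $\theta(S)$ bijectively onto $S$.

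Fix $q^*\in S$. For a configuration $q$ and a word $v$ over $X$, define $g_{q,v}\in F(\data(q))$ by
\[
g_{q,v}(\theta)=\begin{cases}1&\text{if }\theta(q)\cdot vu=q^*,\\0&\text{otherwise.}\end{cases}
\]
The bijection above shows that $\sum_{q\in S}g_{q,v}=1$ in $F(Y)$. For an arbitrary data word $w$, let $\cK_w$ be the $s$-closure of the $r$ sets $\data(q\cdot w)$, $q\in S$.

\medskip\noindent{\bf Claim.} For every data word $w$ and every word $v$ over $X$,
\[
\sum_{q\in S}g_{q\cdot w,\,v}=1\quad\text{in }H(\cK_w).
\]

\noindent{\bf Base of induction.} For $w=\varepsilon$ the identity holds in $H(2^Y)$. The complex $2^Y$ is the $s$-closure of $r$ copies of $Y$, and it contains $\cK_\varepsilon$. By Lemma~\ref{lem:inj}, the identity holds in $H(\cK_\varepsilon)$.

\smallskip\noindent{\bf Step of induction.} Let $w'=w(a,d)$, and let $\cL$ be the $s$-closure of the sets $\data(q\cdot w)\cup\{d\}$, $q\in S$. It contains $\cK_{w'}$, and it contains $Z\cup\{d\}$ for every $Z\in\cK_w$.

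For $x\in X$, let $\chi_x\in F(\{d\})$ be the indicator of $\theta(d)=x$. Multiplication by $\chi_x$ maps $F(Z)$ to $F(Z\cup\{d\})$ and respects the identifications. It therefore induces a linear map $H(\cK_w)\to H(\cL)$. By~\eqref{eq:equiv},
\[
g_{q\cdot w',\,v}=\sum_{x\in X}\chi_x\,g_{q\cdot w,\,(a,x)v}\quad\text{in }F(\data(q\cdot w)\cup\{d\}).
\]
Sum over $q\in S$ and apply the induction hypothesis to each word $(a,x)v$. This gives
\[
\sum_{q\in S}g_{q\cdot w',\,v}=\sum_{x\in X}\chi_x=1\quad\text{in }H(\cL).
\]
By Lemma~\ref{lem:inj}, the two outer expressions are already equal in $H(\cK_{w'})$. This proves the Claim.

\medskip
Now let $w$ be synchronizing, with $Q\cdot w=\{q_w\}$. Then $\cK_w=2^{\data(q_w)}$, and the Claim says that $r\,g_{q_w,\varepsilon}=1$ as functions on injections $\data(q_w)\to X$. This is impossible, because $r\ge2$ and $g_{q_w,\varepsilon}$ takes only the values $0$ and $1$.
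\end{proof}

For a clearable automaton, Lemma~\ref{lem:rank} applies with $r=|L|$. In general, we first need to reduce the number of runs.

\begin{lemma}\label{lem:reduce}
Let $\R$ be a synchronizing $k$-DRA with $n$ locations, and let $2\le m\le k$. If $|X|>5k/4+2k/m$, then $|Q\cdot u|\le n\,m^{m^2}$ for some word $u$ over $X$.
\end{lemma}

\begin{proof}
As before, choose $u$ over $X$ so that $S=Q\cdot u$ has minimum size and $S\subseteq L\times Y^k$ for a $k$-set $Y\subseteq X$. No word over $X$ merges two elements of $S$. Fix a location $\ell$, and let $S_\ell$ be the set of elements of $S$ in $\ell$. We show that $|S_\ell|\le m^{m^2}$.

Take a synchronizing word $w$ and a datum $\bot\notin\data(w)$. Call the run on $w$ from $(\ell,(\bot,\dots,\bot))$ the \emph{reference run}. It overwrites every register, because its last configuration does not depend on $\bot$. Number the registers so that, at every moment, those not yet overwritten are $1,\dots,j$ for some $j$.

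For $q\in S_\ell$, list the distinct data of $q$ in the order of their first occurrence in its registers, followed by the rest of $Y$. Let $B_j(q)$ consist of the first $j$ entries of this list. It includes the contents of registers $1,\dots,j$. Put
\[
h_j(q,q')=|B_j(q)\setminus B_j(q')|=|B_j(q)\cup B_j(q')|-j .
\]

Suppose that $k+h_j(q,q')<|X|$ for all $0\le j\le k$. We merge $q$ and $q'$ by making both follow the transitions of the reference run. We maintain three conditions on the overwritten registers. They have the same contents in the two runs; they satisfy the same equalities as in the reference run; and their contents occur in no other register of either run.

If the reference input equals the content of an overwritten register, we input the content of that register in our runs. Otherwise the reference input equals no register, and we input an element of $X$ stored by neither run. Such an element exists, since together the runs store at most
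\[
k-j+|B_j(q)\cup B_j(q')|=k+h_j(q,q')
\]
data. In both cases all guards evaluate as in the reference run, and the three conditions persist. At the end every register has been overwritten, so the runs have merged.

Consequently, any two distinct $q,q'\in S_\ell$ have $h_j(q,q')>k/4+2k/m$ for some $j$. The value $h_j$ changes by at most $1$ when $j$ increases by $1$. So for some $i\in\{1,\dots,m\}$,
\[
h_{\lfloor ik/m\rfloor}(q,q')>k/4+k/m .
\]
Colour the pair $\{q,q'\}$ with such an $i$.

We now use Plotkin's averaging argument. Take any $m+1$ elements of $S_\ell$ and any $j$. If $y\in Y$ lies in $c_y$ of their sets $B_j$, then the average of $h_j$ over ordered pairs is
\[
\frac{1}{m(m+1)}\sum_{y\in Y}c_y(m+1-c_y)\le\frac k4+\frac k{4m}.
\]
So there is no monochromatic clique of size $m+1$. The Ramsey number for $m$ colours and cliques of size $m+1$ is at most $(m^2)!/(m!)^m\le m^{m^2}$, which bounds $|S_\ell|$.
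\end{proof}

\begin{theorem}\label{thm:upper}
Every synchronizing $k$-DRA $\R$ with $n$ locations and $k\ge2$ satisfies
\[
\eff(\R)\le\tfrac54k+O\bigl(\sqrt{k\log(kn)}\bigr).
\]
If $\R$ is clearable, then $\eff(\R)\le k+4+4\sqrt{(k+1)\ln n}$.
\end{theorem}

\begin{proof}
The second statement is Lemma~\ref{lem:rank} with $r=n$.

For the first, (F2) lets us assume that $k$ is large. Put $m=\lfloor\sqrt{k/\ln k}/32\rfloor$ and $r=n\,m^{m^2}$. Then $2k/m=O(\sqrt{k\log k})$ and $m^2\ln m\le k/1024$. Hence
\[
4\sqrt{(k+1)\ln r}\le 4\sqrt{(k+1)\ln n}+k/4 .
\]
A set $X$ of size $5k/4+O(\sqrt{k\log(kn)})$ therefore satisfies the size conditions of both Lemma~\ref{lem:reduce} and Lemma~\ref{lem:rank}. Apply them in this order.
\end{proof}

In particular, for fixed $\epsilon>0$ and large $k$, a $k$-DRA that needs $(5/4+\epsilon)k$ data has $2^{\Omega(k)}$ locations. The exponential number of locations in Theorem~\ref{thm:exact} is thus unavoidable.

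\section{Length-bounded synchronizing data words for DRAs}

The NEXPTIME lower bound of~\cite{QS} uses one register and nondeterminism. We use determinism and many registers, whose unknown initial contents select the constraint that a run checks. The idea of one run per clause comes from Eppstein's NP-hardness proof for finite automata~\cite{Epp}.

\begin{theorem}\label{thm:nexp}
The length-bounded synchronization problem for DRAs is \textup{NEXPTIME}-complete, even over a single letter.
\end{theorem}

\begin{proof}
Membership holds even for nondeterministic automata~\cite[Section~5]{QS}. For hardness we reduce from succinct 3SAT, which is NEXPTIME-complete~\cite[Chapter~20]{Pap}. An instance is a circuit that describes a 3-CNF formula with $2^m$ variables and $2^m$ clauses. On input $z\in\{0,1\}^m$, it outputs clause number $z$.

\emph{A Boolean program.}
The program has $m$ read-only \emph{address} bits $z$. Its \emph{work} bits are initially $0$. They comprise an input bit $y$, a counter $c$ of $m+1$ bits, a flag $\sat$, and auxiliary bits. It repeats the following body.
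\begin{enumerate}
\item Read $y$.
\item Set $\sat$ to $1$ if giving the value $y$ to variable number $c$ satisfies clause $z$. Then increment $c$.
\item If the top bit of $c$ is $0$, repeat. Otherwise accept if $\sat=1$ and reject if not. We call this the \emph{final test}.
\end{enumerate}
Step 2 is written as a polynomially long sequence of instructions $b:=\neg(b'\wedge b'')$ with $b\notin\{b',b''\}$. The program reads an assignment, and accepts exactly when it satisfies clause $z$.

\emph{The automaton.}
There are two registers $\zero,\one$, and one register for each bit. A bit has value $1$ when its register has the same content as $\one$. The locations are $\reset$, $\ready$, $\synch$, and \emph{program locations} that execute the instructions as follows.
\begin{itemize}
\item To read $y$, require an input equal to $\zero$ or $\one$, and store it in $y$.
\item For $b:=\neg(b'\wedge b'')$, first require an input equal to $\zero$ and store it in $b$. Then require an input equal to $\one$, and store it in $b$ unless it equals both $b'$ and $b''$.
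\item For step 3, require an input equal to $\one$, and compare it with the top bit of $c$ and with $\sat$. Acceptance leads to $\synch$ and rejection to $\reset$.
\end{itemize}
An input that violates a requirement leads to $\reset$. The remaining transitions are these.
\begin{itemize}
\item In $\reset$, an input equal to $\zero$ is stored in all work registers and leads to $\ready$. Any other input leads to $\reset$.
\item In $\ready$, an input different from $\zero$ is stored in $\one$ and starts the program. Any other input leads to $\reset$.
\item The location $\synch$ is never left.
\end{itemize}
Every transition into $\reset$ stores the input in $\zero$, and every transition into $\synch$ updates all registers. This includes the self-loops.

A complete execution of the program takes a fixed number $T\ge2$ of transitions, namely $2^m$ times the number for the body. Put $N=T+5$. The automaton and the binary representation of $N$ can be computed in polynomial time.

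\emph{From an assignment to a word.}
Let $d_1,d_2,d_3$ be distinct, and consider any run on $d_1d_2d_3$. If it took no transition into $\reset$ or $\synch$, then each of the three data would equal the final content of $\zero$ or $\one$, which is impossible. After a transition into $\reset$, the run stays there on the remaining data, as they are distinct. So every run ends in $\synch$, or in $\reset$ with $\zero=d_3$.

After the further inputs $d_3d_1$, every run outside $\synch$ starts the program with $\zero=d_3$, $\one=d_1$ and all work bits $0$. Its address registers encode some clause. Now supply the $T$ inputs that execute the program on a satisfying assignment. All runs end in $\synch$ with the last input in every register. This word has length $N$.

\emph{From a word to an assignment.}
Let $w$ be synchronizing with $|w|\le N$. It must lead every run to $\synch$. Consider the runs that start in $\reset$, with arbitrary contents in the address registers and fixed contents elsewhere.

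Until the first final test, these runs share their location and the contents of $\zero$ and $\one$. Indeed, the requirements on inputs and the value of the counter do not depend on the address. So the runs make their first final test together, after reading the same assignment. This takes at least $T+2$ transitions. A rejecting run would need at least $T+2$ more, and $2T+4>N$. Hence all of them accept.

During this execution $\zero\ne\one$, and the address registers still hold their initial contents. These contents were arbitrary, so every $z\in\{0,1\}^m$ is the address of one of the runs. The assignment therefore satisfies every clause.
\end{proof}

\appendix
\section*{Appendix}
\section{Proof of Lemma~\ref{lem:inj}}\label{app}

We express $H(\cK)$ as a homology group and show that the relative first homology of $\cL$ and $\cK$ vanishes. All coefficients are real.

\medskip\noindent{\bf A chain complex.}
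Fix a linear order on $D$. A finite family $\cN$ of finite sets is \emph{convex} if $Z\subseteq Z'\subseteq Z''$ and $Z,Z''\in\cN$ imply $Z'\in\cN$. For convex $\cN$, let $A_j(\cN)$ have as a basis the pairs $(\theta,E)$ in which $\theta$ is a partial injection from $D$ to $X$, the set $E=\{e_1<\dots<e_j\}$ is disjoint from $\dom\theta$, and $\dom\theta\cup E\in\cN$. Put
\[
\partial(\theta,E)=\sum_{i=1}^j(-1)^i\Bigl((\theta,E\setminus\{e_i\})-\sum_{x\in X\setminus\operatorname{im}\theta}(\theta\cup\{e_i\mapsto x\},E\setminus\{e_i\})\Bigr),
\]
omitting the pairs that are not in $A_{j-1}(\cN)$.

For downward-closed $\cN$ nothing is omitted, and $\partial^2=0$ because the operations for different $e_i$ commute. A general convex family is the difference of two nested downward-closed families, and $A(\cN)$ is the quotient of their chain complexes. Write $H_j(\cN)$ for its homology. If $\cU$ is upward closed within $\cN$, there is an exact sequence
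\begin{equation}\label{eq:ses}
0\to A(\cN\setminus\cU)\to A(\cN)\to A(\cU)\to0 .
\end{equation}

Identify $(\theta,\emptyset)$ with the indicator of $\theta$ in $F(\dom\theta)$. For a complex $\cK$, the boundaries in degree $0$ are then exactly the relations that identify each $F(Z)$ with a subspace of $F(Z\cup\{e\})$. Thus $H_0(\cK)=H(\cK)$.

We write $[J,C]=\{Z:J\subseteq Z\subseteq C\}$.

\medskip\noindent{\bf Claim 1.} If $J\subseteq C$, $j\ge1$ and $|J|\le j(|X|-|C|)$, then $H_j([J,C])=0$.

\smallskip\noindent{\bf Proof of Claim 1.}
The pairs with $C\setminus J\subseteq\dom\theta$ span a subcomplex $A'$ of $A([J,C])$. Filter the quotient by $|\dom\theta|$. In the associated graded complex, $\theta$ is fixed and $E$ ranges over the sets with $J\setminus\dom\theta\subseteq E\subseteq C\setminus\dom\theta$. Up to signs and a shift, this is the augmented chain complex of the simplex on the nonempty set $C\setminus(J\cup\dom\theta)$, which is exact. So the quotient is exact, and it suffices to treat $A'$.

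The complex $A'$ is a direct sum over the injections $C\setminus J\to X$. In each summand, the rest of $\theta$ is a placement of non-attacking rooks on a board with $a=|J|$ rows and $b=|X|-|C|+|J|$ columns. The differential adds one rook. After changing signs of basis vectors, the summand is the augmented cochain complex of the $a\times b$ chessboard complex. Degree $j$ corresponds to placements of $p=a-j$ rooks, and there is nothing to prove if $p<0$.

Friedman and Hanlon~\cite{FH} proved that the real cohomology at $p$ rooks vanishes when $(a-p)(b-p)>p$. For completeness, here is the reason. On alternating functions of ordered $p$-tuples of non-attacking rooks, the combinatorial Laplacian is
\[
\bigl((a-p)(b-p)-p\bigr)\,\mathrm{Id}+\sum_{i=1}^p(P_i+P_i').
\]
Here $P_i$ sums over all legal positions of the $i$-th rook in its row, including its present position, and $P_i'$ does the same in its column. On functions of ordered tuples, each of these operators is a direct sum of all-ones matrices, so it is positive semidefinite. The Laplacian is therefore positive definite.

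In our case $(a-p)(b-p)=j(|X|-|C|+j)>|J|>p$. This proves Claim 1.

\medskip\noindent{\bf Claim 2.} Let $|C|\le|X|-2s$ and $j\ge1$. Let $I,J_1,\dots,J_l\subseteq C$, with $|I|\le js$ and all $|J_i|\le s$. Then
\[
H_j\Bigl(\,\bigcup_{i=1}^l[I\cup J_i,C]\Bigr)=0 .
\]

\noindent{\bf Proof of Claim 2.}
We use induction on $l$, for all $j$ and $I$ at once. The case $l=0$ is trivial. Let $\cU$ be the union of the first $l-1$ intervals, and let $\cU'=[I\cup J_l,C]$. The exact sequence
\[
0\to A(\cU\cup\cU')\to A(\cU)\oplus A(\cU')\to A(\cU\cap\cU')\to0
\]
gives an exact sequence
\[
H_{j+1}(\cU\cap\cU')\to H_j(\cU\cup\cU')\to H_j(\cU)\oplus H_j(\cU').
\]
We have $H_j(\cU)=0$ by induction. Since $|I\cup J_l|\le(j+1)s\le2js$, Claim 1 gives $H_j(\cU')=0$. Finally, $\cU\cap\cU'$ is the union of the intervals $[(I\cup J_l)\cup J_i,C]$ for $i<l$. So $H_{j+1}(\cU\cap\cU')=0$, by induction with $j+1$ and $I\cup J_l$ in place of $j$ and $I$. This proves Claim 2.

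\medskip\noindent{\bf Splitting into intervals.}
We use a decision tree in the manner of the container method~\cite{KW}. Let $W=S_1\cup\dots\cup S_r$, and let $\mu(I)$ be the number of indices $i$ with $I\subseteq S_i$. Start with the interval $[\emptyset,W]$. If an interval $[I,C]$ has an element $e\in C\setminus I$ with
\[
\mu(I\cup\{e\})<r^{-1/s}\mu(I),
\]
split it into $[I\cup\{e\},C]$ and $[I,C\setminus\{e\}]$. Continue as long as possible.

After $s$ additions to $I$ we have $\mu(I)<1$, so $\mu(I)=0$ and the splitting stops. Hence every final interval has $|I|\le s$. If $\mu(I)=0$, then $I\notin\cL$, and the interval contains no face of $\cL$.

If $\mu(I)>0$, then each element of $C$ lies in at least $r^{-1/s}\mu(I)$ of the $\mu(I)$ sets $S_i$ that contain $I$. Double counting gives
\[
|C|\le\kappa r^{1/s}\le|X|-2s .
\]
This proves the assertion about the size of the faces of $\cL$.

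\medskip\noindent{\bf Injectivity.}
Let $\cN=\cL\setminus\cK$, and take a final interval $[I,C]$ with $\mu(I)>0$. Put $\cU_\cK=[I,C]\setminus\cK$ and $\cU_\cL=[I,C]\setminus\cL$.

In an $s$-closure, every non-face contains a non-face with at most $s$ elements. So $\cU_\cK$ and $\cU_\cL$ are unions of intervals $[I\cup J,C]$ with $|J|\le s$. By Claim 2, their homology vanishes in all positive degrees. We have $\cN\cap[I,C]=\cU_\cK\setminus\cU_\cL$, so~\eqref{eq:ses} gives an exact sequence
\[
0=H_2(\cU_\cL)\to H_1(\cN\cap[I,C])\to H_1(\cU_\cK)=0 .
\]
Thus $H_1(\cN\cap[I,C])=0$ for every final interval.

At each split, the sets containing $e$ form an upward-closed part. Applying~\eqref{eq:ses} from the leaves of the decision tree to its root therefore gives $H_1(\cN)=0$. The exact sequence
\[
H_1(\cN)\to H_0(\cK)\to H_0(\cL)
\]
now shows that $H(\cK)\to H(\cL)$ is injective. \qed

\end{document}
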